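\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{parskip}
\usepackage[hidelinks,bookmarksnumbered=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\1}{\mathbf1}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{A short proof of the sharp spherical $L^p\to L^4$ extension
estimate\\over finite fields in odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the sphere $\xi_1^2+\cdots+\xi_d^2=j$ in $\mathbb F_q^d$, where
$q$ and $d\ge3$ are odd and $(-1)^{(d-1)/2}j$ is a nonsquare. Pham and Xue
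recently proved the sharp $L^{4(d+1)/(3d+1)}\to L^4$ extension estimate
for this sphere, as conjectured by Koh, Pham and Vinh. We give a short
proof by one double count and the inequalities of Cauchy--Schwarz and
H\"older. It needs neither their inductive incidence theorem nor a dyadic
decomposition, and it gives the constant $18^{1/4}$ in every dimension.
The same argument recovers the known sharp estimates for all other spheres
of nonzero radius in dimensions $d\ge3$, with the same constant.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

The finite field extension problem, introduced by Mockenhaupt and
Tao~\cite{MT}, concerns the size of exponential sums whose frequencies lie
on a given variety. The fourth moment of such a sum is a weighted count of
parallelograms. On a sphere every parallelogram is a rectangle, so this
moment can be estimated by counting right angles.

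Throughout, $\F_q$ is a finite field of odd order, $\chi$ is a nontrivial
additive character of $\F_q$, and $\eta_q$ is its quadratic character. We
equip $\F_q^d$ with the standard dot product and put
\[
 Q(\xi)=\xi\cdot\xi,\qquad
 S_j=\{\xi\in\F_q^d:Q(\xi)=j\}\qquad(j\in\F_q^*).
\]
As in~\cite{KPV,PX}, norms on $\F_q^d$ are taken with respect to counting
measure $dc$, and norms on $S_j$ with respect to the uniform probability
measure $d\sigma$. For $f:S_j\to\mathbb C$, put
\[
 (f\,d\sigma)^\vee(x)=\frac1{|S_j|}\sum_{\xi\in S_j}f(\xi)\chi(x\cdot\xi),
\]
and let $R^*_{S_j}(p\to r)$ be the norm of the operator
$f\mapsto(f\,d\sigma)^\vee$ from $L^p(S_j,d\sigma)$ to $L^r(\F_q^d,dc)$.
A bound for this norm is \emph{uniform} if it does not depend on $q$ or
$j$. A \emph{flat} is an affine subspace of $\F_q^d$.

\subsection{Earlier work}

For even $d\ge4$, a uniform $L^p\to L^4$ bound holds exactly when
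$p\ge4d/(3d-2)$. This is due to Iosevich, Koh, Lee, Pham and
Shen~\cite{IKLPS}, following work of Iosevich and Koh~\cite{IK10}.

For $d=2h+1\ge3$, there are two classes of spheres. When
$\eta_q((-1)^hj)=1$, the range is $p\ge4(d-1)/(3d-5)$, and the upper bound
follows by interpolation from the Stein--Tomas estimate of Iosevich and
Koh~\cite{IK08}. When $\eta_q((-1)^hj)=-1$, the flats contained in the
sphere are smaller, and better estimates hold. Koh, Pham and
Vinh~\cite{KPV} and Koh and Pham~\cite{KP} reached the exponent
$4d/(3d-2)$ in this class. We refer to~\cite{PX} for a fuller history.

\subsection{The conjecture and the main result}

Koh, Pham and Vinh~\cite[Conjecture~2.3]{KPV} predicted that the endpoint
in the second class is
\[
 p_d=\frac{4(d+1)}{3d+1}.
\]
Pham and Xue~\cite[Theorem~1.2]{PX} proved this with an unspecified
constant depending on $d$. Theirs is the only earlier proof that we know.
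We reprove their theorem in the following slightly stronger form.

\begin{theorem}\label{thm:main}
For every odd prime power $q$, every $d=2h+1\ge3$, every $j\in\F_q^*$ with
$\eta_q((-1)^hj)=-1$, and every $f:S_j\to\mathbb C$, we have
\begin{equation}\label{eq:main}
 \norm{(f\,d\sigma)^\vee}_{L^4(\F_q^d,dc)}
 \le18^{1/4}\norm{f}_{L^{p_d}(S_j,d\sigma)}.
\end{equation}
For fixed $d$ and $1\le p\le\infty$, the norms $R^*_{S_j}(p\to4)$ of these
spheres are uniformly bounded if and only if $p\ge p_d$.
\end{theorem}

The proof in~\cite{PX} starts from a planar incidence bound, extends it to
weights by summing over level sets, and passes to all dimensions by an
induction that projects from each point. This gives a three-term bound for
the mixed additive energy of two subsets of $S_j$. The function $f$ is then
decomposed dyadically, and the products of its pieces are summed in two
ranges. Bilinear summation of this kind was used for the paraboloid by
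Lewko and Lewko~\cite{LL}.

We replace all of these steps by Lemma~\ref{lem:moment} and
Proposition~\ref{prop:energy}. The idea is to use $w=|f|^{p_d}$ itself as
a weight, and to count a right angle $(a-z)\cdot(b-z)=0$ only when
$w(a)\le w(b)$. By symmetry this costs only a constant. In return, the
$(h+1)$-st moment of the resulting degrees has a one-term bound, and
H\"older's inequality turns that bound directly into the endpoint estimate.

Two ingredients are shared with~\cite{PX}. One is the passage from additive
quadruples to right angles, which goes back to the treatment of the
paraboloid in~\cite{MT}. The other is the observation of Pham and Xue that
the sign condition should be used through the bound $2q^{h-1}$ for the
number of points of $S_j$ in an $h$-dimensional flat, since one of any two
orthogonal subspaces has dimension at most $h$. Both ingredients are proved
below. The only results quoted in the proof of Theorem~\ref{thm:main} are
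two textbook facts, stated in Section~\ref{subsec:geometry}.

Section~\ref{sec:other} applies the argument to the other spheres of
nonzero radius.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{A weighted count of right angles}

Theorem~\ref{thm:main} uses the following lemma with $k=h+1$, in which case
$k-1=d-k=h$.

\begin{lemma}\label{lem:moment}
Let $k$ be an integer with $1\le k\le(d+1)/2$, and let $S\subseteq\F_q^d$
have at most $\kappa$ points in each flat of dimension at most $d-k$. Let
$w:S\to[0,\infty)$ have sum $1$. For $z,b\in S$, put
\[
 N_z(b)=\{a\in S:(a-z)\cdot(b-z)=0,\ w(a)\le w(b)\},\qquad
 D_z(b)=\sum_{a\in N_z(b)}w(a).
\]
Then, for every $z\in S$,
\[
 \sum_{b\in S}D_z(b)^k\le(k+1)\kappa.
\]
\end{lemma}

\begin{proof}
After translating $S$, we may assume that $z=0$. The sum in question is
\[
 \sum_{b\in S}\ \sum_{a_1,\ldots,a_k\in N_0(b)}w(a_1)\cdots w(a_k).
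\]
If $a_1,\ldots,a_k$ are linearly independent, their orthogonal complement
has dimension $d-k$, which leaves at most $\kappa$ choices for $b$. Since
$w$ has sum $1$, these terms contribute at most $\kappa$.

In every other term, some $a_i$ lies in the span of the $a_\ell$ with
$\ell\ne i$. Fix the index $i$. This span has dimension at most
$k-1\le d-k$, so there are at most $\kappa$ choices for $a_i$ once the
other points are given. Since $w(a_i)\le w(b)$, these terms contribute at
most
\[
 \kappa\sum_{b\in S}w(b)\prod_{\ell\ne i}
 \Bigl(\sum_{a_\ell\in S}w(a_\ell)\Bigr)=\kappa.
\]
There are $k$ possible indices $i$, and the lemma follows.
\end{proof}

\begin{remark}
Bounding a moment of the degrees through common neighbors is the method of
K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}. For points and hyperplanes,
Singer and Sudan~\cite[Section~3]{SS} exploit the presence of a redundant
member in a random tuple of hyperplanes, and Milojevi\'c, Sudakov and
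Tomon~\cite{MST} obtain sharp incidence exponents over arbitrary fields by
dependent random choice. What we add is the restriction $w(a)\le w(b)$,
which gives the dependent tuples the same bound as the independent ones.
\end{remark}

\subsection{Flats and the sphere}\label{subsec:geometry}

We use two standard facts about fields of odd order. First, two
nondegenerate quadratic forms on $\F_q^d$ are equivalent under an
invertible linear substitution if the ratio of their determinants is a
square~\cite[Chapter~IV, \S1.7]{Serre}. Second, a nonzero polynomial of
degree at most two in $n$ variables has at most $2q^{n-1}$ zeros in
$\F_q^n$~\cite[Theorem~6.13]{LN}. The conclusions of the next lemma, and
the determinant argument for its second part, also appear
in~\cite[Section~2.2]{PX}.

\begin{lemma}\label{lem:geometry}
Suppose that $d=2h+1\ge3$ and $\eta_q((-1)^hj)=-1$.
\begin{enumerate}
\item[(i)] The sphere $S_j$ has $q^{d-1}-q^h$ points and contains a flat
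of dimension $h-1$.
\item[(ii)] A flat of dimension at most $h$ contains at most $2q^{h-1}$
points of $S_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The form $x\cdot y+(-1)^ht^2$ on $\F_q^h\times\F_q^h\times\F_q$ has
determinant $4^{-h}$, so it is equivalent to $Q$. In these coordinates the
sphere is
\[
 x\cdot y=j-(-1)^ht^2.
\]
By the sign condition, the right side never vanishes. Hence there is no
solution with $x=0$, and each of the $q(q^h-1)$ pairs $(x,t)$ with $x\ne0$
gives an $(h-1)$-dimensional flat of solutions $y$.

(ii) It is enough to treat a flat $z+U$ with $z\in S_j$ and $\dim U=h$.
The expression
\begin{equation}\label{eq:polynomial}
 Q(z+u)-j=2z\cdot u+Q(u)\qquad(u\in U)
\end{equation}
is a polynomial of degree at most two in $h$ linear coordinates on $U$, so
we need only show that it is not the zero polynomial. If it were, then $U$
would be orthogonal to $z$ and to itself, and $z\notin U$ because
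$Q(z)\ne0$. Extend a basis of $U$, followed by $z$, to a basis of $\F_q^d$,
and let $M$ have these vectors as its columns. For some $h\times h$ matrix
$B$,
\[
 M^{\mathsf T}M=
 \begin{pmatrix}0&0&B\\0&j&*\\B^{\mathsf T}&*&*\end{pmatrix},
 \qquad\text{so}\qquad
 0\ne(\det M)^2=(-1)^hj\,(\det B)^2.
\]
This is impossible, as $(-1)^hj$ is a nonsquare.
\end{proof}

\subsection{Energy and the fourth moment}

The additive energy of a function $f:S_j\to\mathbb C$ is
\[
 \E(f)=\sum_{s\in\F_q^d}|(f*f)(s)|^2,\qquad\text{where}\qquad
 (f*f)(s)=\sum_{\substack{a,b\in S_j\\a+b=s}}f(a)f(b).
\]
Clearly $\E(f)\le\E(|f|)$. The square of $(f\,d\sigma)^\vee(x)$ equals
$|S_j|^{-2}\sum_s(f*f)(s)\chi(x\cdot s)$, so Plancherel's identity gives
\begin{equation}\label{eq:plancherel}
 \norm{(f\,d\sigma)^\vee}_{L^4(\F_q^d,dc)}^4=\frac{q^d}{|S_j|^4}\,\E(f).
\end{equation}

\section{Proof of the main result}\label{sec:proof}

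\subsection{An energy estimate for functions}

\begin{proposition}\label{prop:energy}
Suppose that $k$, $\kappa$ and $S=S_j$ satisfy the hypotheses of
Lemma~\ref{lem:moment}, and put $p=4k/(3k-1)$. Then every
$f:S_j\to\mathbb C$ satisfies
\[
 \E(f)\le4\bigl((k+1)\kappa\bigr)^{1/k}
 \Bigl(\sum_{\xi\in S_j}|f(\xi)|^p\Bigr)^{4/p}.
\]
\end{proposition}

\begin{proof}
We may assume that $f\ge0$ and that $w=f^p$ has sum $1$. Since $2/p\ge1$
and $4/p=3-1/k$, the condition $w(a)\le w(b)$ implies
\begin{equation}\label{eq:pointwise}
 f(a)^2f(b)^2=w(a)^{2/p}w(b)^{2/p}\le w(b)\cdot w(a)w(b)^{1-1/k}.
\end{equation}
(If $k=1$, the last factor is read as $1$.) Let
\[
 P_s=\{(a,b)\in S_j\times S_j:a+b=s,\ w(a)\le w(b)\}.
\]
By symmetry, $(f*f)(s)\le2\sum_{(a,b)\in P_s}f(a)f(b)$. Thus
\eqref{eq:pointwise} and the Cauchy--Schwarz inequality give
\[
 (f*f)(s)^2\le4\Bigl(\sum_{(c,z)\in P_s}w(z)\Bigr)
 \Bigl(\sum_{(a,b)\in P_s}w(a)w(b)^{1-1/k}\Bigr).
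\]
Multiply out and sum over $s$. Each triple $(z,a,b)$ occurs at most once,
since it determines $s=a+b$ and $c=a+b-z$. If it occurs, then all four
points lie on $S_j$, and
\[
 2(a-z)\cdot(b-z)=Q(c)+Q(z)-Q(a)-Q(b)=0,
\]
so $a\in N_z(b)$. Summing first in $a$, and then applying H\"older's
inequality in $b$, we obtain
\[
 \E(f)\le4\sum_{z\in S_j}w(z)\sum_{b\in S_j}w(b)^{1-1/k}D_z(b)
 \le4\sum_{z\in S_j}w(z)\Bigl(\sum_{b\in S_j}D_z(b)^k\Bigr)^{1/k}.
\]
By Lemma~\ref{lem:moment}, this is at most $4((k+1)\kappa)^{1/k}$.
\end{proof}

\subsection{The endpoint estimate}

\begin{proof}[Proof of~\eqref{eq:main}]
Take $k=h+1$, so that $p=4k/(3k-1)=p_d$. By Lemma~\ref{lem:geometry}(ii),
Proposition~\ref{prop:energy} applies with $\kappa=2q^{d-k-1}$. We insert
it into~\eqref{eq:plancherel} and use
\[
 \Bigl(\sum_{\xi\in S_j}|f(\xi)|^p\Bigr)^{4/p}
 =|S_j|^{3-1/k}\norm{f}_{L^p(S_j,d\sigma)}^4.
\]
The result is
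\begin{equation}\label{eq:constant}
 R^*_{S_j}(p\to4)^4
 \le4(2k+2)^{1/k}\,\frac{q^{d+(d-k-1)/k}}{|S_j|^{1+1/k}}
 =4(2k+2)^{1/k}\left(\frac{q^{d-1}}{|S_j|}\right)^{1+1/k}.
\end{equation}
Lemma~\ref{lem:geometry}(i) gives $q^{d-1}/|S_j|=(1-q^{-h})^{-1}\le3/2$.
As $k\ge2$, the right side of~\eqref{eq:constant} is at most
$4\sqrt6\,(3/2)^{3/2}=18$.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:main}]
The norm of $L^p(S_j,d\sigma)$ is nondecreasing in $p$, so~\eqref{eq:main}
covers all $p\ge p_d$. For $p<p_d$, we use the usual
example~\cite{IK10,KPV}. With $k=h+1$ as before,
Lemma~\ref{lem:geometry}(i) provides a flat $F\subseteq S_j$ with
$|F|=q^{d-1-k}$. Since $a+b-z\in F$ for all $a,b,z\in F$, we have
$\E(\1_F)=|F|^3$. Testing on $\1_F$, and using~\eqref{eq:plancherel} and
$|S_j|\le q^{d-1}$, we find that
\[
 R^*_{S_j}(p\to4)\ge q^{d/4}\,|F|^{3/4-1/p}\,|S_j|^{1/p-1}
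 \ge q^{k/p-(3k-1)/4}=q^{k(1/p-1/p_d)}.
\]
Every field of odd order contains a radius $j$ with the required sign, and
the last expression tends to infinity with $q$.
\end{proof}

\section{An application to the remaining spheres}\label{sec:other}

A different choice of $k$ gives the other two endpoint estimates recalled
in Section~\ref{sec:introduction}. Their exponents are
known~\cite{IK08,IKLPS}. Here they come from the same count, with a
constant independent of the dimension.

\begin{theorem}\label{thm:other}
Let $q$ be odd and $j\in\F_q^*$. Then $R^*_{S_j}(p\to4)\le18^{1/4}$ in
each of the following cases:
\begin{enumerate}
\item[(a)] $d\ge4$ is even and $p=4d/(3d-2)$;
\item[(b)] $d=2h+1\ge3$, $\eta_q((-1)^hj)=1$ and $p=4(d-1)/(3d-5)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases $p=4k/(3k-1)$ with $k=\lfloor d/2\rfloor$. Consider a flat
$z+U$ with $z\in S_j$ and $\dim U=d-k\ge d/2$. If~\eqref{eq:polynomial}
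were the zero polynomial, then $U^\perp$ would contain both $U$ and
$z\notin U$, although $\dim U^\perp\le\dim U$. Hence
Proposition~\ref{prop:energy} again applies with $\kappa=2q^{d-k-1}$,
and~\eqref{eq:constant} follows as before.

By the classical point counts~\cite[Theorems~6.26 and~6.27]{LN}, we have
$|S_j|=q^{d-1}\pm q^{(d-2)/2}$ in case~(a) and $|S_j|=q^{d-1}+q^h$ in
case~(b). Thus $q^{d-1}/|S_j|\le3/2$, and the right side
of~\eqref{eq:constant} is at most $18$ if $k\ge2$. If $k=1$, then $d=3$
and $|S_j|\ge q^2$, so it is at most $16$.
\end{proof}

\end{document}
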